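\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\slr}{\mathrm{sl}(2,\mathbb{R})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of arithmetic polynomial localization]
{A Short Proof of Arithmetic Polynomial Localization for Quasi-Periodic
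Long-Range Operators on $\ell^2(\mathbb{Z}^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Cai, Lv, Shan and Wang, which derives
arithmetic $k$-polynomial spectral and dynamical localization of quasi-periodic
long-range operators from quantitative $C^k$-reducibility of the dual cocycle.
The spectral statement follows from compactness of eigenbases, and the dynamical
one from the Cauchy--Schwarz inequality. Both hold under weaker conditions on the
exponents. We also give a self-contained proof of the application to small
hopping with a $C^{k'}$ symbol, for $k'\geqslant 3k+52\tau$, where $\tau$ is the
Diophantine exponent of the frequency.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators
\begin{equation}\label{L}
(L_\theta u)(n)=\sum_{m\in\Z^d}\widehat V_m\,u(n-m)
+2\cos2\pi(\theta+\ip n\alpha)\,u(n),\qquad u\in\ell^2(\Z^d).
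\end{equation}
The hopping amplitudes $\widehat V_m$ are the Fourier coefficients of a function
$V\in C^k(\T^d,\R)$, where $k\ge1$ is an integer. The frequency $\alpha\in\R^d$
is fixed, and the phase $\theta$ ranges over $\T=\R/\Z$. The Aubry dual of
\eqref{L} is the Schr\"odinger operator on $\ell^2(\Z)$ with potential
$V(x+n\alpha)$. We write $\Sigma$ for its spectrum,
\[
S_E^V(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix}
\]
for its transfer matrix, and $\rho(E)$ for the rotation number of the cocycle
$(\alpha,S_E^V)$.

\subsection{Polynomial dynamical localization}

Let $\tn t=\operatorname{dist}(t,\Z)$ and $|n|=\sum_i|n_i|$. Throughout,
$\kappa>0$, $\tau>d$, and $\alpha\in\mathrm{DC}_d(\kappa,\tau)$, which means that
$\tn{\ip n\alpha}>\kappa|n|^{-\tau}$ for all $n\in\Z^d\setminus\{0\}$. The
relevant sets of phases are
\[
\Theta^\tau_\gamma=\big\{\theta\in\T:\ \tn{2\theta-\ip l\alpha}\ge
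\gamma(1+|l|)^{-\tau}\ \text{for all }l\in\Z^d\big\},\qquad
\Theta^\tau=\bigcup_{\gamma>0}\Theta^\tau_\gamma .
\]
The sets $\Theta^\tau\subseteq\Theta^{2\tau}$ have full measure.

Localization at every such phase was proved by Jitomirskaya \cite{J} for the
supercritical almost Mathieu operator, and by Bourgain and Jitomirskaya \cite{BJ}
for $d=1$ and small analytic $V$. Avila, You and Zhou \cite{AYZ} and Jitomirskaya
and Kachkovskiy \cite{JK} showed how to obtain localization at almost every phase
from reducibility of the dual cocycle. For small analytic $V$ and arbitrary $d$,
this approach was extended to all Diophantine phases by Ge and You \cite{GY}, and
to dynamical localization in expectation by Ge, You and Zhou \cite{GYZ}. For
finitely differentiable $V$ one expects power-law decay.

\begin{definition}
Suppose that $L_\theta$ has pure point spectrum for each $\theta\in\Theta^\tau$.
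The family $\{L_\theta\}$ has \emph{arithmetic $k$-polynomial spectral
localization} ($k$-PSL) if, for these phases, each eigenfunction $u$ satisfies
$\sup_n(1+|n|)^k|u(n)|<\infty$. It has \emph{arithmetic $k$-polynomial dynamical
localization in expectation} ($k$-PDL) if, for some $C$ and all $p,q\in\Z^d$,
\begin{equation}\label{PDL}
\int_\T\sup_{t\in\R}|\ip{\delta_p}{e^{-itL_\theta}\delta_q}|\dd\theta
\le C(1+|p-q|)^{-k}.
\end{equation}
\end{definition}

Results for almost every phase are due to Cai and Ge \cite{CG} and Shan \cite{S}.
The arithmetic statements were proved by Cai, Lv, Shan and Wang \cite{CLSW} under
the following hypothesis. Conjugacies, degrees, and the matrices $R_\phi$ and $M$
are defined in Section~\ref{prelim}.

\begin{definition}\label{QR}
The Schr\"odinger cocycle is \emph{quantitatively $C^k$-reducible}, with
constants $K\ge1$ and $c_1,\dots,c_5>0$, if the following holds whenever
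$\gamma\in(0,1)$, $E\in\Sigma$ and $\rho(E)\in\Theta^{2\tau}_\gamma$. There are
$\bar A\in\SL$, $n^*\in\Z^d$, $Y\in C^k(\T^d,\slr)$ and a $C^k$ conjugacy
$\widetilde B$ such that
\begin{gather}
B(x+\alpha)^{-1}S_E^V(x)B(x)=\bar A,\qquad\text{where }
B(x)=\widetilde B(x)R_{\ip{n^*}x/2}\,e^{Y(x)},\label{red}\\
\begin{aligned}
|n^*|&\le K\gamma^{-c_1},&\qquad \|Y\|_k&\le(1+|n^*|)^{-c_2},\\
\|\widetilde B\|_0\|\widetilde B\|_k&\le K\gamma^{-c_3},&
|\deg\widetilde B|&\le K\gamma^{-c_4}.
\end{aligned}\label{est}
\end{gather}
If $n^*\ne0$, then in addition one of the two matrices $A=\pm\bar A$ satisfies
\begin{equation}\label{nf}
MAM^{-1}=\exp\begin{pmatrix}it&\nu\\\bar\nu&-it\end{pmatrix},\quad
|\nu|\le(1+|n^*|)^{-c_5},\quad
\tn{\rho(A)}\ge\frac{\gamma}{K(1+|n^*|)^{2\tau}}
\end{equation}
for some $t\in\R$ and $\nu\in\mathbb C$.
\end{definition}

Our purpose is to give a simple proof of their criterion, in the following form.

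\begin{theorem}\label{main}
Suppose that the Schr\"odinger cocycle is quantitatively $C^k$-reducible. Put
\[
a=\max\{c_3+c_1k,\ c_4k\},\qquad \mu=\min\{c_2,\ c_5-2\tau\},
\]
and assume that $4\tau a<2k-d$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} The family $\{L_\theta\}$ has arithmetic $k$-PSL, and for
$\theta\in\Theta^\tau$ all eigenvalues are simple.
\item\label{B} If also $\mu>0$ and $b:=c_3+k/\mu<1$, then $\{L_\theta\}$ has
arithmetic $k$-PDL.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.1]{CLSW}, whose precise form is
\cite[Theorems 4.1 and 5.1]{CLSW}. There one has $K=16^{2\tau}$, $k>d$ and
$2\tau(c_3+c_4k+c_1k)<k/2$, so that $4\tau a<k<2k-d$. For \ref{B} it is further
assumed there that $c_5>2\tau$ and $k/\mu+2(c_3+c_4k)<1$, so that $\mu>0$ and
$b<1$.
\end{remark}

We also verify the hypothesis for small $V$, without quoting any reducibility
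theorem.

\begin{Corollary}\label{cor}
Let $k\ge1$ and $k'\ge3k+52\tau$ be integers. There is
$\varepsilon=\varepsilon(\kappa,\tau,d,k)>0$ such that $\{L_\theta\}$ has
arithmetic $k$-PSL and arithmetic $k$-PDL whenever $V\in C^{k'}(\T^d,\R)$ and
$\|V\|_{k'}\le\varepsilon$.
\end{Corollary}

\begin{remark}
This contains \cite[Corollary 1.1]{CLSW}, and raises the limiting ratio $k/k'$
from $1/4$ to $1/3$. By scaling, it applies to every $V\in C^{k'}(\T^d,\R)$ once
the cosine in \eqref{L} carries a large coupling constant.
\end{remark}

\subsection{Novelty of the proof}

We measure an eigenfunction by a single quantity, its moment about a point
$y\in\R^d$:
\begin{equation}\label{moment}
[u]_y=\Big(\sum_{n\in\Z^d}(1+|n-y|)^{2k}|u(n)|^2\Big)^{1/2}.
\end{equation}
By Parseval's identity, it is controlled by the $C^k$ norm of the dual Bloch
wave.

For spectral localization we keep the plan of Ge and You \cite{GY}, also used in
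\cite{GYZhao,CLSW}: approximate a Diophantine phase by phases at which
completeness is known, with uniform control of the tails. In those papers the
limit is taken through an auxiliary $\mathcal R$-measure. One has to show that
the eigenfunctions do not depend on the choice of conjugacy, and then that they
vary continuously with the phase; see \cite[Lemma 4.1 and Appendix A]{CLSW}. We
observe that none of this is needed. Bounds on \eqref{moment} make the
approximating eigenbases precompact, and any limit point is an eigenbasis at the
limiting phase.

For dynamical localization, \cite{CLSW} follows \cite{GYZ} in using pointwise
bounds with two centers. The phases are then partitioned by Diophantine constant
and by resonance, and four convolution sums are estimated. We use instead the
inequality
\begin{equation}\label{key}
\sum_m|u(p-m)||u(q-m)|\le2^{k+1}\|u\|_{\ell^2}\,[u]_y\,(1+|p-q|)^{-k},
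\end{equation}
valid for every $y$. Sobolev norms of conjugacies were used to bound such sums by
Ge and Kachkovskiy \cite{GK}. What matters here is that \eqref{key} loses no
decay, is linear in the moment, and leaves the center free. This is why
$2(c_3+c_4k)$ can be replaced by $c_3$ in \ref{B}.

For Corollary~\ref{cor} we run the KAM scheme of Eliasson \cite{E}, in which
resonances are removed by rotations as in Moser and P\"oschel \cite{MP}. Weighted
Fourier norms are a familiar tool in this setting; see for instance
\cite{BCL,WY}. With the weights $(1+|n|/N)^s$ the scheme applies directly to
finitely differentiable cocycles. It needs no analytic approximation and no
estimate on the spacing between resonances.

Section~\ref{prelim} lists the classical facts about rotation numbers that we use
without proof. Section~\ref{good} bounds the moments. The two parts of
Theorem~\ref{main} are proved in Sections~\ref{psl} and~\ref{pdl}.
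Section~\ref{kam} is needed only for Corollary~\ref{cor}.

\section{Preliminaries}\label{prelim}

Matrices carry the Euclidean operator norm, so $\|A^{-1}\|=\|A\|$ on $\SL$. We
write $\|F\|_k$ for the largest supremum norm of the derivatives of $F$ of order
at most $k$. Until Section~\ref{kam}, the letter $C$ denotes constants depending
only on $k,d,\tau,K,c_1,\dots,c_5$. Put
\[
R_\phi=\begin{pmatrix}\cos2\pi\phi&-\sin2\pi\phi\\
\sin2\pi\phi&\cos2\pi\phi\end{pmatrix},\qquad
M=\frac{1+i}2\begin{pmatrix}1&i\\1&-i\end{pmatrix}.
\]
Then $M$ is unitary,
$MR_\phi M^{-1}=\operatorname{diag}(e^{2\pi i\phi},e^{-2\pi i\phi})$, and
$M\,\SL M^{-1}=\mathrm{SU}(1,1)$.

\subsection{Rotation number and degree}

As in \cite{CLSW}, a \emph{conjugacy of degree} $\deg B=n\in\Z^d$ is a continuous
map $B:2\T^d=\R^d/(2\Z)^d\to\SL$ that is homotopic to $x\mapsto R_{\ip nx/2}$ and
satisfies $B(x+l)=(-1)^{\ip nl}B(x)$ for $l\in\Z^d$. Degrees add under products.

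Let $A:\T^d\to\SL$ be continuous and homotopic to a constant. Its rotation number
$\rho(A)\in\T$ is the average angle, in units of $2\pi$, through which the cocycle
$(\alpha,A)$ turns a vector. We use the following standard properties
\cite{JM,H,AS,DS}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $B$ is a conjugacy, then $B(\cdot+\alpha)^{-1}AB$ has rotation
number $\rho(A)-\ip{\deg B}\alpha/2$.
\item\label{R2} $\rho(-A)=\rho(A)+1/2$, and $\tn{2\rho(A)}\le C\|A\pm\Id\|_0$ for
either sign.
\item\label{R3} A constant $A$ has real eigenvalues if and only if
$2\rho(A)\in\Z$. Otherwise $A=PR_{\rho(A)}P^{-1}$ for some $P\in\SL$.
\item\label{R4} $E\mapsto\rho(E)=\rho(S_E^V)$ is a continuous non-increasing map
of $\R$ onto $[0,1/2]$, and is locally constant outside the compact set $\Sigma$.
\end{enumerate}

\subsection{Diophantine phases}

Write $T^m\theta=\theta+\ip m\alpha$ and
\[
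\Gamma(\theta)=\inf_{l\in\Z^d}(1+|l|)^{2\tau}\tn{2\theta-\ip l\alpha}\in[0,1/2].
\]
Thus $\Gamma$ is even and $\Theta^{2\tau}_\gamma=\{\Gamma\ge\gamma\}$. Since
$1+|l-2m|\le(1+|l|)(1+2|m|)$,
\begin{equation}\label{shift}
\Gamma(T^m\theta)\ge(1+2|m|)^{-2\tau}\,\Gamma(\theta).
\end{equation}

\begin{Lemma}\label{phases}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{distinct} For $\theta\in\Theta^{2\tau}$, the numbers
$\tn{T^m\theta}$, $m\in\Z^d$, are distinct and lie in $(0,1/2)$.
\item\label{integrable} $\int_\T\Gamma(\theta)^{-b}\dd\theta<\infty$ for $0<b<1$.
\item\label{density} Every $\theta\in\Theta^\tau_\gamma$ is a Lebesgue density
point of $\Theta^{2\tau}_{\gamma/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $T^m\theta=\pm T^{m'}\theta$, then $\ip{m-m'}\alpha\in\Z$ or
$2\theta+\ip{m+m'}\alpha\in\Z$. The first relation forces $m=m'$, and the second
is impossible, even for $m=m'$. This gives \ref{distinct}.

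The set $\{\Gamma<\gamma\}$ is the union over $l\in\Z^d$ of the sets
\[
I_l(\gamma)=\{\phi\in\T:\tn{2\phi-\ip l\alpha}<\gamma(1+|l|)^{-2\tau}\},
\qquad |I_l(\gamma)|\le2\gamma(1+|l|)^{-2\tau}.
\]
So its measure is at most $C\gamma$, which gives \ref{integrable}.

Let $\theta\in\Theta^\tau_\gamma$, and suppose that $I_l(\gamma/2)$ meets
$(\theta-r,\theta+r)$. Then
$\gamma(1+|l|)^{-\tau}<2r+\frac\gamma2(1+|l|)^{-\tau}$, that is,
$\gamma(1+|l|)^{-\tau}<4r$. Since $\tau>d$, the total measure of all such sets is
at most
\[
4r\sum_{(1+|l|)^\tau>\gamma/(4r)}(1+|l|)^{-\tau}=o(r)\qquad(r\to0).
\]
This gives \ref{density}.
\end{proof}

\subsection{Aubry duality}

If $z\in C^0(\T^d,\mathbb C)$ solves
\begin{equation}\label{bloch}
e^{2\pi i\theta}z(x+\alpha)+e^{-2\pi i\theta}z(x-\alpha)+V(x)z(x)=Ez(x),
\end{equation}
then taking Fourier coefficients gives $L_\theta\hat z=E\hat z$. The bounded
self-adjoint operator $L_\theta$ is norm continuous in $\theta$. With
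$(U_mu)(n)=u(n-m)$, it satisfies
\begin{equation}\label{cov}
L_\theta U_m=U_mL_{T^m\theta}.
\end{equation}
For $\theta\in\Theta^{2\tau}$ define
\[
E(\theta)=\min\{E\in\R:\rho(E)=\tn\theta\}.
\]
By \ref{R4}, the minimum exists and belongs to $\Sigma$. It is a monotone
function of $\tn\theta$, hence Borel. By Lemma~\ref{phases}\ref{distinct}, the
energies $E(T^m\theta)$, $m\in\Z^d$, are distinct.

\section{Good eigenfunctions of dual operators}\label{good}

In this section and the next two, the Schr\"odinger cocycle is assumed to be
quantitatively $C^k$-reducible. This assumption enters only through the following
result.

\begin{theorem}\label{eig}
For each $\theta\in\Theta^{2\tau}$ there is a unit vector $u_\theta$ with
$L_\theta u_\theta=E(\theta)u_\theta$ and
\begin{equation}\label{M0}
[u_\theta]_0\le C\,\Gamma(\theta)^{-a}.
\end{equation}
If $\mu>0$ and $b=c_3+k/\mu<1$, then also
\begin{equation}\label{My}
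\inf_{y\in\R^d}[u_\theta]_y\le C\,\Gamma(\theta)^{-b}.
\end{equation}
\end{theorem}

\begin{proof}
The map $u(n)\mapsto\overline{u(-n)}$ intertwines $L_\theta$ and $L_{-\theta}$,
and preserves the left sides of \eqref{M0} and \eqref{My}. So we may assume
$\theta\in(0,1/2)$. Apply Definition~\ref{QR} with $E=E(\theta)$ and
$\gamma=\Gamma(\theta)$, and put $n_0=\deg\widetilde B$. By \ref{R1},
\begin{equation}\label{rot}
\rho(\bar A)=\theta-\ip{n_0+n^*}\alpha/2 .
\end{equation}

\textbf{Step 1: An eigenvector of $\bar A$.}
By \eqref{rot}, $2\rho(\bar A)\notin\Z$, so $\bar A=PR_{\rho(\bar A)}P^{-1}$ with
$P\in\SL$. The first column of $MPM^{-1}\in\mathrm{SU}(1,1)$ is a multiple of a
vector $\xi=(1,w)^{\mathsf T}$ with $|w|<1$, and
\[
M\bar AM^{-1}\xi=e^{2\pi i\rho(\bar A)}\xi .
\]
We claim that $\delta:=\|Y\|_k+|w|$ satisfies
\begin{equation}\label{delta}
\delta\le2,\qquad \delta\le2K\gamma^{-1}(1+|n^*|)^{-\mu}.
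\end{equation}
The first bound is clear, and it implies the second if $n^*=0$. Let $n^*\ne0$.
The matrix in the exponent of \eqref{nf} commutes with $MAM^{-1}$, whose
eigenvalues are simple. So it has $\xi$ as an eigenvector, with an eigenvalue
$i\omega$ such that $e^{i\omega}=e^{2\pi i\rho(A)}$:
\[
it+\nu w=i\omega,\qquad\bar\nu-itw=i\omega w.
\]
Eliminating $t$ gives $2i\omega w=\bar\nu+\nu w^2$. Hence
$|w|\le|\nu|/|\omega|\le|\nu|/\tn{\rho(A)}$, and \eqref{delta} follows from
\eqref{est} and \eqref{nf}.

\textbf{Step 2: The Bloch wave.}
The function
\[
W(x)=e^{-\pi i\ip{n_0+n^*}x}B(x)M^{-1}\xi
\]
is $\Z^d$-periodic, because $\deg B=n_0+n^*$. By \eqref{red} and \eqref{rot},
$S_E^V(x)W(x)=e^{2\pi i\theta}W(x+\alpha)$. The second row of this identity shows
that $W(x)=(z(x),e^{-2\pi i\theta}z(x-\alpha))^{\mathsf T}$ for some $z$, and the
first row is then \eqref{bloch}. Thus $L_\theta\hat z=E\hat z$. Since
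$\|W(x)\|\ge\|B(x)\|^{-1}$ and $\|Y\|_0\le1$,
\begin{equation}\label{lower}
\sqrt2\,\|\hat z\|_{\ell^2}=\|W\|_{L^2}\ge(e\|\widetilde B\|_0)^{-1}.
\end{equation}
Set $u_\theta=\hat z/\|\hat z\|_{\ell^2}$.

\textbf{Step 3: The moments.}
Write $Me^{Y}M^{-1}\xi=(h_1,h_2)^{\mathsf T}$. As $\|e^Y-\Id\|_k\le C\|Y\|_k$, we
have $\|h_1\|_k\le C$ and $\|h_2\|_k\le C\delta$. By the form of $B$ in
\eqref{red},
\[
e^{\pi i\ip{n_0}x}W(x)=\widetilde B(x)M^{-1}
\begin{pmatrix}h_1(x)\\e^{-2\pi i\ip{n^*}x}h_2(x)\end{pmatrix}.
\]
The right side has $C^k$ norm at most
$C\|\widetilde B\|_k(1+\delta(1+|n^*|)^k)$. The first component of the left side
has Fourier series $\sum_n\hat z(n)e^{2\pi i\ip{n-y}x}$, where $y=-n_0/2$.
Parseval's identity on $2\T^d$, together with \eqref{lower} and \eqref{est},
therefore gives
\[
[u_\theta]_y\le C\gamma^{-c_3}\big(1+\delta(1+|n^*|)^k\big).
\]
Now $\delta\le2$, $|n^*|\le K\gamma^{-c_1}$, $|y|\le K\gamma^{-c_4}$, and
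$[u_\theta]_0\le2^k([u_\theta]_y+|y|^k)$. This proves \eqref{M0}. If $\mu>0$ and
$b<1$, then $0<k/\mu<1$, and \eqref{delta} gives
$\delta\le2\delta^{k/\mu}\le C\gamma^{-k/\mu}(1+|n^*|)^{-k}$. This proves
\eqref{My}.
\end{proof}

\section{Arithmetic polynomial spectral localization}\label{psl}

Fix any choice of the vectors $u_\theta$, measurable or not, and put
\[
u_{m,\theta}=U_mu_{T^m\theta},\qquad m\in\Z^d,\quad\theta\in\Theta^{2\tau}.
\]
By \eqref{cov}, $L_\theta u_{m,\theta}=E(T^m\theta)u_{m,\theta}$. These
eigenvalues are distinct, so $\{u_{m,\theta}\}_m$ is an orthonormal system.

\subsection{Almost every phase}

The next lemma and its proof are due to Jitomirskaya and Kachkovskiy
\cite[Theorem 4.1]{JK}.

\begin{Lemma}\label{ae}
There is a set $\Omega\subseteq\Theta^{2\tau}$ of full measure such that
$\{u_{m,\theta}\}_m$ is an orthonormal basis for every $\theta\in\Omega$. The
functions $\theta\mapsto|u_\theta(n)|$ are Lebesgue measurable.
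\end{Lemma}

\begin{proof}
Let $\Pi_\theta\ne0$ be the orthogonal projection onto
$\ker(L_\theta-E(\theta))$. The functions
\[
p_n(\theta)=\ip{\delta_n}{\Pi_\theta\delta_n}
=\lim_{j\to\infty}\ip{\delta_n}{(1+j(L_\theta-E(\theta))^2)^{-1}\delta_n}
\]
are Borel. The operators $U_m\Pi_{T^m\theta}U_m^*$ project onto distinct
eigenspaces of $L_\theta$, so $\sum_mp_{n-m}(T^m\theta)\le1$. By translation
invariance of Lebesgue measure,
\[
1\ge\int_\T\sum_mp_{n-m}(T^m\theta)\dd\theta
=\int_\T\sum_mp_{m}(\theta)\dd\theta
=\int_\T\operatorname{rank}\Pi_\theta\dd\theta\ge1 .
\]
So equality holds throughout. Hence, for almost every $\theta$, $\Pi_\theta$ has
rank one and $p_n(\theta)=|u_\theta(n)|^2$. It follows that, for almost every
$\theta$ and all $n$,
\[
\sum_m|u_{m,\theta}(n)|^2=\sum_mp_{n-m}(T^m\theta)=1 .
\]
This says that every $\delta_n$ lies in the closed span of $\{u_{m,\theta}\}_m$.
\end{proof}

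\subsection{Every Diophantine phase}

We now pass to the limit in these bases.

\begin{proof}[Proof of Theorem~\ref{main}\ref{A}]
Let $\theta\in\Theta^\tau_\gamma$. By Lemma~\ref{phases}\ref{density} there are
$\theta_j\in\Omega\cap\Theta^{2\tau}_{\gamma/2}$ with $\theta_j\to\theta$. By
\eqref{M0} and \eqref{shift},
\begin{equation}\label{uniform}
[u_{m,\theta_j}]_m=[u_{T^m\theta_j}]_0\le C\gamma^{-a}(1+|m|)^{2\tau a}
\qquad\text{for all }j\text{ and }m.
\end{equation}
A set on which $[\,\cdot\,]_m$ is bounded has uniformly small tails, so it is
precompact in $\ell^2(\Z^d)$. After passing to a diagonal subsequence, we may
assume that for every $m$
\[
u_{m,\theta_j}\to v_m\ \text{ in }\ell^2(\Z^d),\qquad
E(T^m\theta_j)\to\lambda_m\in\Sigma .
\]
The $v_m$ are orthonormal, $L_\theta v_m=\lambda_mv_m$, and $[v_m]_m<\infty$ by
Fatou's lemma.

Fix $n$. By \eqref{uniform},
\[
|u_{m,\theta_j}(n)|^2\le C\gamma^{-2a}(1+|m|)^{4\tau a}(1+|n-m|)^{-2k}.
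\]
The right side is summable in $m$, because $2k-4\tau a>d$. By dominated
convergence,
\[
\sum_m|v_m(n)|^2=\lim_{j\to\infty}\sum_m|u_{m,\theta_j}(n)|^2=1 .
\]
Thus $\{v_m\}$ is an orthonormal basis of eigenfunctions of $L_\theta$.

By continuity of $\rho$ we have $\rho(\lambda_m)=\tn{T^m\theta}$, so the
$\lambda_m$ are distinct by Lemma~\ref{phases}\ref{distinct}. Every eigenfunction
is therefore a multiple of some $v_m$, and
$|v_m(n)|\le[v_m]_m(1+|m|)^k(1+|n|)^{-k}$.
\end{proof}

\section{Arithmetic polynomial dynamical localization}\label{pdl}

By part \ref{A}, the spectrum is pure point for all $\theta\in\Theta^\tau$. Only
the estimate \eqref{PDL} is left.

\begin{proof}[Proof of Theorem~\ref{main}\ref{B}]
For all $m\in\Z^d$ and $y\in\R^d$, the triangle inequality gives
\[
(1+|p-q|)^k\le2^k(1+|p-m-y|)^k+2^k(1+|q-m-y|)^k .
\]
Multiply by $|u(p-m)||u(q-m)|$, sum over $m$, and apply the Cauchy--Schwarz
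inequality to each of the two sums. The result is \eqref{key}.

For $\theta\in\Omega$, expand $e^{-itL_\theta}$ in the basis $\{u_{m,\theta}\}$.
Using translation invariance of Lebesgue measure, and then \eqref{key} and
\eqref{My}, we obtain
\begin{align*}
\int_\T\sup_{t}|\ip{\delta_p}{e^{-itL_\theta}\delta_q}|\dd\theta
&\le\sum_m\int_\T|u_{T^m\theta}(p-m)||u_{T^m\theta}(q-m)|\dd\theta\\
&=\int_\T\sum_m|u_\theta(p-m)||u_\theta(q-m)|\dd\theta\\
&\le\frac{C}{(1+|p-q|)^{k}}\int_\T\Gamma(\theta)^{-b}\dd\theta .
\end{align*}
The last integral is finite by Lemma~\ref{phases}\ref{integrable}.
\end{proof}

\section{\texorpdfstring{$C^k$}{Ck}-reducibility of quasi-periodic cocycles}
\label{kam}

Theorem~\ref{main} is now proved, and we turn to its application. From here on,
$C$ denotes constants depending only on $\kappa,\tau,d,k$.

\begin{theorem}\label{reducibility}
Let $k\ge1$ and $k'\ge3k+43\tau$ be integers. There is
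$\varepsilon=\varepsilon(\kappa,\tau,d,k)>0$ with the following property. If
$\|V\|_{k'}\le\varepsilon$, $\gamma\in(0,1)$, $E\in\Sigma$ and
$\rho(E)\in\Theta^{2\tau}_\gamma$, then $B(x+\alpha)^{-1}S_E^V(x)B(x)$ is
constant for some $C^k$ conjugacy $B$ with
\[
\|B\|_0\|B\|_k\le C\gamma^{-\frac{k+4\tau}{k+5\tau}},\qquad
|\deg B|\le C\gamma^{-\frac1{k+5\tau}}.
\]
\end{theorem}

\subsection{One KAM step}

Fix the exponents
\[
\sigma=k+7\tau,\qquad\beta=3\sigma+15\tau,\qquad s=\beta+6\tau=3k+42\tau .
\]
For $N\ge1$ and a matrix function
$F(x)=\sum_{n\in\frac12\Z^d}\widehat F(n)e^{2\pi i\ip nx}$ on $2\T^d$, let
\[
|F|_N=\sum_n(1+|n|/N)^s\,\|\widehat F(n)\| .
\]
This is a Banach algebra norm, and it is non-increasing in $N$. Let
$\mathcal T_NF$ be the part of the series with $|n|\le N$. Then
\begin{equation}\label{norms}
\|F\|_0\le|F|_N,\qquad \|F\|_k\le(2\pi N)^k|F|_N,\qquad
|F-\mathcal T_NF|_N\le2^sN^{-s/3}|F|_{N^{2/3}} .
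\end{equation}
The last bound holds because $1+|n|/N\le2N^{-1/3}(1+|n|/N^{2/3})$ for $|n|>N$.

\begin{Lemma}\label{step}
There is $N_0=N_0(\kappa,\tau,d,k)$ such that the following holds for $N\ge N_0$.
Let $A\in\SL$ and $f:\T^d\to\slr$ satisfy $\|A\|\le8$ and
$|f|_{N^{2/3}}\le N^{-2\beta/3}$. Then there are a conjugacy $Z$, a matrix
$A_+\in\SL$ and $f_+:\T^d\to\slr$ with
\begin{gather*}
Z(x+\alpha)^{-1}Ae^{f(x)}Z(x)=A_+e^{f_+(x)},\\
|f_+|_N\le N^{-\beta},\quad\|A_+\|\le e^{1/N}\|A\|,\quad
|Z|_N\le N^{2\tau/3},\quad|\deg Z|\le N.
\end{gather*}
Moreover, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{nonres} \textup{(Non-resonant step)} $\deg Z=0$,
$|Z-\Id|_N\le N^{-\sigma}$ and $\|A_+-A\|\le N^{-\sigma}$.
\item\label{res} \textup{(Resonant step)}
$\tn{2\rho(A_+e^{f_+})}\le CN^{-\sigma}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All constants below are independent of $N$, and $N$ is taken large.

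\textbf{Step 1: Removing a resonance.}
Call the step non-resonant if $\tn{2\rho(A)-\ip n\alpha}\ge N^{-\sigma}$ for all
$n\in\Z^d$ with $0<|n|\le N$. In that case put $Q=\Id$ and $A'=A$.

Otherwise the inequality fails for some $n=l$. Then
$\tn{2\rho(A)}\ge\kappa N^{-\tau}-N^{-\sigma}\ge\kappa N^{-\tau}/2$, so
$A=PR_{\rho(A)}P^{-1}$ with $P\in\SL$. The identity
\[
A-\cos(2\pi\rho(A))\,\Id=\sin(2\pi\rho(A))\,PR_{1/4}P^{-1}
=\sin(2\pi\rho(A))\,PP^{\mathsf T}R_{1/4}
\]
shows that $\|P\|^2\le CN^\tau$. Put $Q(x)=PR_{\ip lx/2}$ and
$A'=R_{\rho(A)-\ip l\alpha/2}$. Then $\tn{2\rho(A')}<N^{-\sigma}$.

In both cases $\|A'\|\le\|A\|$, $|Q^{\pm1}|_N\le CN^{\tau/2}$, and
\[
Q(\cdot+\alpha)^{-1}Ae^fQ=A'e^{g_1+g_2},\qquad
g_1=Q^{-1}(\mathcal T_Nf)Q,\quad g_2=Q^{-1}(f-\mathcal T_Nf)Q .
\]
The functions $g_1,g_2$ are $\Z^d$-periodic. By \eqref{norms},
\begin{equation}\label{g}
\begin{split}
|g_1|_N&\le CN^{\tau-2\beta/3}=CN^{-2\sigma-9\tau},\\
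|g_2|_N&\le CN^{\tau-s/3-2\beta/3}=CN^{-\beta-\tau}.
\end{split}
\end{equation}
Every nonzero Fourier mode $n$ of $g_1$ satisfies
\begin{equation}\label{div}
|n|\le2N,\qquad\tn{\ip n\alpha\pm2\rho(A')}\ge N^{-\sigma}.
\end{equation}
In the non-resonant case this holds by definition, since $|n|\le N$. In the
resonant case it holds because $\kappa(2N)^{-\tau}-N^{-\sigma}\ge N^{-\sigma}$.

\textbf{Step 2: The linearized equation.}
Let $g_0=\widehat g_1(0)$. We solve
\begin{equation}\label{coh}
A'^{-1}\Psi(x+\alpha)A'-\Psi(x)=g_1(x)-g_0
\end{equation}
mode by mode. For a nonzero mode $n$ of $g_1$ we must invert the map
$X\mapsto e^{2\pi i\ip n\alpha}A'^{-1}XA'-X$ on $\mathrm{sl}(2,\mathbb C)$. By
\ref{R3}, its three eigenvalues have the form $re^{2\pi i\phi}-1$, where $r>0$
and $\phi$ takes the values $\ip n\alpha$ and $\ip n\alpha\pm2\rho(A')$. For all
$r>0$ we have $|re^{2\pi i\phi}-1|\ge2\tn\phi$.

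The first value of $\tn\phi$ is at least $\kappa(2N)^{-\tau}$. The other two are
at least $N^{-\sigma}$ by \eqref{div}, and their sum is at least
$\tn{\ip{2n}\alpha}\ge\kappa(4N)^{-\tau}$. So the determinant of the map has
modulus at least $C^{-1}N^{-\sigma-2\tau}$. The map itself has norm at most $C$,
so by Cramer's rule its inverse has norm at most $CN^{\sigma+2\tau}$. We obtain a
trigonometric polynomial $\Psi$ that solves \eqref{coh}, with
\begin{equation}\label{Psi}
|\Psi|_N\le CN^{\sigma+2\tau}|g_1|_N\le CN^{-\sigma-7\tau}.
\end{equation}
It is $\slr$-valued, as the equations for $n$ and $-n$ are complex conjugate.

\textbf{Step 3: The remainder.}
Put $Z=Qe^\Psi$ and $A_+=A'e^{g_0}$. By \eqref{coh},
\[
Z(\cdot+\alpha)^{-1}Ae^fZ=A_+H,\qquad
H=e^{-g_0}\,e^{g_0-g_1-\Psi}\,e^{g_1+g_2}\,e^{\Psi}.
\]
Expand $H$ as a power series in $g_0,g_1,g_2,\Psi$. The terms containing no $g_i$
add up to $e^{-\Psi}e^\Psi=\Id$. The remaining linear terms add up to $g_2$. Every
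other term has degree at least two and contains some $g_i$. With
$\eta=|g_1|_N+|g_2|_N$, the bounds \eqref{g} and \eqref{Psi} therefore give
\[
|H-\Id|_N\le|g_2|_N+C\eta(\eta+|\Psi|_N)
\le CN^{-\beta-\tau}+CN^{-3\sigma-16\tau}\le CN^{-\beta-\tau}.
\]
Define $f_+=\log H$ by the power series. It takes values in $\slr$, and
$|f_+|_N\le N^{-\beta}$.

The bounds on $A_+$ and $Z$, including those in \ref{nonres}, follow from
$\|g_0\|\le|g_1|_N$, \eqref{g}, \eqref{Psi} and the definition of $Q$. In the
resonant case $A'$ is a rotation within $\pi N^{-\sigma}$ of $\Id$ or $-\Id$. So
$A_+e^{f_+}=A'e^{g_0}e^{f_+}$ is uniformly within $CN^{-\sigma}$ of the same
matrix, and \ref{R2} gives \ref{res}.
\end{proof}

\subsection{\texorpdfstring{$C^k$}{Ck}-reducibility}

We iterate the lemma. The Diophantine condition on $\rho(E)$ bounds the scale of
the last resonant step.

\begin{proof}[Proof of Theorem~\ref{reducibility}]
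Let $N_j=N_0^{(3/2)^j}$. Enlarging $N_0$, we may assume that $N_0\ge4$ and
$\sum_{j\ge1}N_j^{-1}\le\log2$. We have $S_E^V=A_0e^{f_0}$, where
\[
A_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
f_0=\begin{pmatrix}0&0\\V&0\end{pmatrix}.
\]
Since $k'>s+d$, the decay of Fourier coefficients gives
$|f_0|_{N_0}\le C\|V\|_{k'}$. For small $\varepsilon$ we thus have
$|f_0|_{N_0}\le N_0^{-\beta}$ and $\|A_0\|\le|E|+1\le3+\|V\|_0\le4$.

Apply Lemma~\ref{step} successively with $N=N_1,N_2,\dots$, and let $Z_j,A_j,f_j$
be the output of step $j$. This is possible because $N_j^{2/3}=N_{j-1}$ and
$\|A_j\|\le4\exp(\sum_{i\ge1}N_i^{-1})\le8$. With $B_0=\Id$ and
$B_j=B_{j-1}Z_j$, induction gives
\begin{equation}\label{iter}
B_j(\cdot+\alpha)^{-1}S_E^VB_j=A_je^{f_j},\qquad
|B_j|_{N_j}\le N_j^{2\tau},\qquad|\deg B_j|\le2N_j .
\end{equation}

If step $j$ is resonant, then by \ref{R1} and Lemma~\ref{step}\ref{res},
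\[
\gamma(1+2N_j)^{-2\tau}\le\tn{2\rho(E)-\ip{\deg B_j}\alpha}\le CN_j^{-\sigma}.
\]
Since $\sigma-2\tau=k+5\tau$, only finitely many steps are resonant. Let $J$ be
the last one, with $J=0$ if there is none. In either case
\begin{equation}\label{NJ}
N_J\le C\gamma^{-1/(k+5\tau)}.
\end{equation}

For $j>J$, Lemma~\ref{step}\ref{nonres} and \eqref{norms} give
$\|Z_j-\Id\|_k\le CN_j^{k-\sigma}=CN_j^{-7\tau}$. So the product
$Z_{J+1}Z_{J+2}\cdots$ converges in $C^k$ to a conjugacy $Z$ of degree zero with
$\|Z\|_k\le C$. Also, $A_j$ converges and $f_j\to0$ uniformly. Hence $B=B_JZ$
conjugates $S_E^V$ to a constant. By \eqref{iter} and \eqref{norms},
\[
\|B\|_0\le CN_J^{2\tau},\qquad\|B\|_k\le CN_J^{k+2\tau},\qquad|\deg B|\le2N_J .
\]
Together with \eqref{NJ}, these are the required estimates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $k_1=\max\{k,\lceil3\tau\rceil\}$. Then $k_1\le k+3\tau$, so
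$k'\ge3k_1+43\tau$. By Theorem~\ref{reducibility}, the cocycle is quantitatively
$C^{k_1}$-reducible with $n^*=0$, $Y=0$, $\widetilde B=B$,
\[
c_3=\frac{k_1+4\tau}{k_1+5\tau},\qquad c_4=\frac1{k_1+5\tau},
\]
and arbitrary $c_1,c_2,c_5>0$. Choose $c_1$ so small, and $c_2,c_5$ so large, that
$a<1$, $\mu>0$ and $b<1$, where $a$ and $b$ are formed with $k_1$. Then
$4\tau a<4\tau<2k_1-d$. Theorem~\ref{main} gives arithmetic $k_1$-PSL and
$k_1$-PDL, and these imply the same properties for $k\le k_1$.
\end{proof}

\end{document}
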